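\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\I{\mathcal J}
\def\N{\mathcal N}
\def\W{\mathcal W}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}

\title{On Ulrich twisted conormal bundles in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification}: Primary 14F06. Secondary 14H60, 14J60, 14G17.}

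\begin{document}

\begin{abstract}
We determine, in characteristic zero or large enough, the triples $(n,c,k)$ for which a smooth nondegenerate variety $X \subset \P^{n+c}$ of dimension $n$ can have $N_X^*(k)$ Ulrich: they are exactly those with $n=1$, $c \ge 2$ and $k \ge 3$. The curves are constructed in every characteristic. In characteristic zero we also exclude local complete intersections of higher dimension, apart from non-normal surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p \ge 0$ and let $X \subset \P^r$ be a variety over $F$, of dimension $n \ge 1$ and codimension $c \ge 1$. A vector bundle $\E$ on $X$ is Ulrich when the twists $\E(-1), \ldots, \E(-n)$ have no cohomology at all; see \cite{es, b} for the basic theory. This is a very restrictive condition for the bundles that come with the embedding, and one can hope to list the cases in which it holds. For results in this direction we refer to \cite{l} (normal bundles), \cite{bmpt, lr, tw} (tangent bundles and their exterior powers) and \cite{tz} (syzygy bundles).

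Antonelli, Casnati, Lopez and Raychaudhury \cite{aclr} asked which twists $N_X^*(k)$ of the conormal bundle can be Ulrich. Their main theorem says that, if $p=0$ and $X$ is smooth and nondegenerate, this can happen only for curves. They also showed that $c \ge 2$ and $k \ge 3$, and gave examples in $\P^3$, with $k=4$ or $k \equiv 1,3 \pmod 6$, and in $\P^4$, with $k=3$.

We prove that these necessary conditions are sufficient, and that they stay necessary in a large range of positive characteristics.

\begin{bthm}
\label{class}
Let $n \ge 1$, $c \ge 1$ and $k$ be integers. Assume that $p=0$, or $p \ge \min\{c^2/\sqrt 6,\ 8(k-1)^2\}$, or $\min\{c,k\} \le 3$. Then there is a smooth nondegenerate variety $X \subset \P^{n+c}$ of dimension $n$ with $N_X^*(k)$ Ulrich if and only if
$$n=1, \qquad c \ge 2, \qquad k \ge 3.$$
\end{bthm}

Each implication holds in a stronger form. For nonexistence we can allow singularities. We consider local complete intersections (lci for short), so that $N_X^*$ is still a vector bundle.

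\begin{bthm}
\label{non}
Let $X \subset \P^r$ be a nondegenerate lci variety of codimension $c$ with $N_X^*(k)$ Ulrich. Then $X$ is a curve in each of the following cases:
\begin{itemize}
\item[(i)] $p=0$, and $X$ is normal or $\dim X \ne 2$.
\item[(ii)] $p>0$, $X$ is smooth and $p \ge \min\{c^2/\sqrt 6,\ 8(k-1)^2\}$.
\item[(iii)] $\min\{c,k\} \le 3$ or $K_X$ is numerically proportional to the hyperplane class, where $X$ is assumed normal if $p>0$.
\end{itemize}
\end{bthm}

The smooth case of (i) is \cite[Thm.~1]{aclr}. We have not been able to remove all the hypotheses. For $c,k \ge 4$ we do not know whether there are non-normal surfaces in characteristic zero, or smooth varieties of dimension at least two in the finitely many positive characteristics not covered by (ii), with $N_X^*(k)$ Ulrich.

For existence, no assumption on $p$ is needed.

\begin{bthm}
\label{curves}
In any characteristic, for all $c \ge 2$ and $k \ge 3$ there are smooth nondegenerate curves $C \subset \P^{c+1}$ of arbitrarily large degree with $N_C^*(k)$ Ulrich. More precisely, if $(c,k) \ne (2,3)$, then for each integer $e \ge 3$ there is one of degree
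$$d=\frac{c}{2}\,(c+2)!\,[(k-2)c-2]^c\,e^{c+1}.$$
\end{bthm}

By \cite[Thm.~2]{aclr} every such curve has degree at least $\frac{c+2}{2k+c}\binom{k+c}{c+1}$. Taking $e=3$, we see that for every fixed $c$ this bound has the correct order of growth, namely $k^c$.

Most of these curves are far from the Brill--Noether range, where the examples of \cite[Thm.~3]{aclr} are found. Indeed, \eqref{chi} below forces the Brill--Noether number to be negative when $k \ge 6$, and it forces $\chi(N_C)<0$ when $(c-2)(k-1)>2(c+2)$. In the latter case one cannot rely on the vanishing of $H^1(N)$ to smooth a reducible curve in $\P^{c+1}$.

Let us describe the proofs. The curves of Theorem \ref{curves} are projections of complete intersections in a product of $c+1$ elliptic curves, so smoothing takes place inside the product and presents no difficulty. We specialize to a union of fibers and let all its nodes approach one point. After rescaling, a section of $N^*(k-1)$ has a nonzero limit on a complete intersection in $(\P^1)^{c+1}$, where a Koszul complex shows that no such section exists. The choice of degrees that makes this complex acyclic is modeled on the supernatural bundles of Eisenbud and Schreyer \cite{es2}. The elliptic curves are supplied by the interpolation theorem of Larson and Vogt \cite{lv}.

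For Theorem \ref{non} we follow \cite{aclr} in passing to a surface section $S$ and playing Riemann--Roch against Bogomolov's inequality. Instead of the projective normality of $S$ we use an estimate for its Hilbert function (Lemma \ref{growth}), which holds in all characteristics. It shows that both the discriminant of $N_S$ and the square of the primitive part of $K_S$ are negative, with explicit bounds. If $p=0$ and $n \ge 3$, the second fact is contradicted by extending $K_X$ to the first infinitesimal neighborhood of $X$, as in Grothendieck--Lefschetz theory. If $p>0$, the first fact makes the Frobenius pull-backs of $N_S$ very unstable, and results of Langer \cite{la} then bound $p$.

\section{Notation}

Varieties are integral and defined over $F$. Reducible curves, and curves over $F((t))$, appear only in Section \ref{sec:curves}.

\begin{notation}
For a variety $X \subset \P^r$ of dimension $n \ge 1$ and codimension $c \ge 1$:
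\begin{itemize}
\item $H$ is the hyperplane class, $d=H^n$ and $\I$ is the ideal sheaf of $X$.
\item $N_X^*=\I/\I^2$, and $2X$ is the subscheme defined by $\I^2$.
\item If $X$ is lci, $N_X$ is the dual of $N_X^*$ and $K_X$ is the class of $\omega_X=(\det N_X)(-r-1)$.
\item $C \subset \P^{c+1}$ and, for $n \ge 2$, $S \subset \P^{c+2}$ are general linear sections of dimension $1$ and $2$. They are varieties, and they are lci, normal or smooth if $X$ is. The arithmetic genus of $C$ is $g$.
\item Given $k$, we put
$$m=k-1, \qquad u=\frac{k-1}{c+2}, \qquad \delta=(k-2)c-2.$$
\item For a sheaf $\G$ of rank $t$ on a surface, $\Delta(\G)=2tc_2(\G)-(t-1)c_1(\G)^2=c_1(\G)^2-2t\ch_2(\G)$.
\end{itemize}
\end{notation}

Let $x_0,\ldots,x_r$ be homogeneous coordinates. We will use the exact sequences
\begin{equation}
\label{eul}
0 \to {\Omega_{\P^r}}_{|X} \to \O_X(-1)^{\oplus (r+1)} \to \O_X \to 0
\end{equation}
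and
\begin{equation}
\label{double}
0 \to N_X^* \to \O_{2X} \to \O_X \to 0.
\end{equation}
The operator $\partial/\partial x_i$ maps $\I^2(l)$ into $\I(l-1)$, so it induces an $F$-linear map of sheaves $\partial_i:\O_{2X}(l) \to \O_X(l-1)$. For a local section $f$ of $\O_{2X}(l)$, Euler's formula reads
\begin{equation}
\label{euler}
\sum_{i=0}^r x_i\partial_i f=l\,f_{|X}.
\end{equation}

\section{A general fact about section rings}

In characteristic zero the next lemma is a variant of the argument in \cite[Lemmas 3.1 and 5.3]{aclr}, which in turn uses ideas of Ein. In characteristic $p$ more work is needed, because \eqref{euler} does not recover $f$ from its derivatives when $p$ divides $l$.

\begin{lemma}
\label{growth}
Let $X \subset \P^r$ be a variety of positive dimension, normal if $p>0$. Let $m \ge 1$ and suppose that $H^0(\O_{2X}(l)) \to H^0(\O_X(l))$ is bijective for $0 \le l \le m$. Then
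$$(m+r)\,h^0(\O_X(m-1)) \le m\,h^0(\O_X(m)).$$
\end{lemma}

\begin{proof}
Put $P=F[x_0,\ldots,x_r]$ and $A=\bigoplus_l H^0(\O_X(l))$, so that $A_0=F$ and $A_l=0$ for $l<0$. Lifting sections to $2X$ gives operators $\partial_i:A_l \to A_{l-1}$ for $l \le m$. They satisfy \eqref{euler}, and also $\partial_i(hf)=h\partial_i f+(\partial h/\partial x_i)f$ for homogeneous $h \in P$ and $f \in A$ with $\deg h+\deg f \le m$.

If $p=0$, induction on $l$ shows that $P_l \to A_l$ is bijective for $l \le m$. Indeed, it is surjective by \eqref{euler}, and the partial derivatives of an element of the kernel are again in the kernel. Thus the statement holds with equality.

Suppose that $p>0$. For a graded module $M$ write $M_{\le l}=M/M_{>l}$. Call a graded $P$-module $M$ {\it $l$-admissible} if $M_{\le l}$ has a finite filtration whose quotients are isomorphic, preserving degrees, to graded submodules of $P_{\le l}$. This property passes to submodules and extensions. It also passes from $M$ to $M(-a)$ for $a \ge 0$, since $P(-a)$ embeds in $P$. If $M$ is $l$-admissible, then
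\begin{equation}
\label{sperner}
(l+r)\dim M_{l-1} \le l\dim M_l.
\end{equation}
To see this we may assume that $M \subseteq P_{\le l}$ and, taking initial terms, that $M$ is spanned by monomials. For a monomial $v \in M_{l-1}$, give the pair $(v,x_iv)$ a weight equal to the exponent of $x_i$ in $x_iv$. The pairs with a given first entry have total weight $l+r$, and those with a given second entry have total weight at most $l$. This gives \eqref{sperner}.

It remains to prove that $A$ is $l$-admissible for $0 \le l \le m$. We use induction on $l$, the case $l=0$ being clear. Let $P'=F[x_0^p,\ldots,x_r^p] \subset P$, with the induced grading, and define $l$-admissible $P'$-modules in the same way. Since $P$ is free over $P'$, if $B$ is $l$-admissible over $P'$ then $P \otimes_{P'} B$ is $l$-admissible over $P$.

Let $M=A_{\le l}$. We define graded submodules $0=M^0 \subseteq M^1 \subseteq \cdots$ of $M$, stable under the $\partial_i$, by
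$$B^j=\{f \in M/M^j : \partial_i f=0 \text{ for all } i\}, \qquad M^{j+1}/M^j=P \cdot B^j.$$
Each $B^j$ is a $P'$-module and, by \eqref{euler}, it lives in degrees divisible by $p$. It contains the part of lowest degree of $M/M^j$, so $M^j=M$ for $j \gg 0$. Moreover multiplication gives an isomorphism
\begin{equation}
\label{cartier}
(P \otimes_{P'} B^j)_{\le l} \cong M^{j+1}/M^j.
\end{equation}
Indeed, write a nonzero homogeneous element of the left side as $\sum x^\alpha \otimes b_\alpha$ with $0 \le \alpha_i<p$, and choose $\alpha$ of largest total degree with $b_\alpha \ne 0$. Applying $\partial_0^{\alpha_0}\cdots\partial_r^{\alpha_r}$ to its image gives $\alpha!\,b_\alpha \ne 0$. So it is enough to show that every $B^j$ is $l$-admissible over $P'$.

Let $0 \ne f \in B^0$ have degree $ps$ and let $x$ be a coordinate that is nonzero on $X$. The rational function $f/x^{ps}$ on $X$ has zero differential, hence is a $p$-th power. As $X$ is normal, $f$ is the $p$-th power of an element of $A_s$. Therefore $B^0 \subseteq (A^p)_{\le l}$. Since $A$ is $\lfloor l/p \rfloor$-admissible over $P$ by induction, $A^p$ is $l$-admissible over $P'$, and so is $B^0$.

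To pass from $B^j$ to $B^{j+1}$, let $\Omega=\bigoplus_i P\,dx_i$ with $\deg dx_i=1$. Lift a homogeneous $b \in B^{j+1}$ to $f \in M/M^j$. Then $\partial_i f \in M^{j+1}/M^j$, so by \eqref{cartier} we can regard $\nabla f=\sum_i \partial_i f\,dx_i$ as an element of $\Omega \otimes_{P'} B^j$. Changing the lift changes $\nabla f$ by an arbitrary element of the same degree in the image of $d \otimes 1:P \otimes_{P'} B^j \to \Omega \otimes_{P'} B^j$. We obtain a $P'$-linear map
$$B^{j+1} \to \big((\Omega/dP) \otimes_{P'} B^j\big)_{\le l}.$$
It is injective: if $b$ goes to zero, then some lift has $\nabla f=0$, whence $f \in B^j \subseteq M^{j+1}/M^j$ and $b=0$.

Finally, $\Omega/dP$ is a free graded $P'$-module. In fact, over $F[x^p]$, the de Rham complex of $F[x]$ is the direct sum of a contractible complex and of a complex with zero differential, generated by $1$ and $x^{p-1}dx$. Taking tensor products shows that $dP$ is a direct summand of $\Omega$. Hence $B^{j+1}$ embeds in a finite sum of modules $B^j(-a)_{\le l}$ with $a \ge 0$, and only those with $p \mid a$ are needed. Thus $B^{j+1}$ is $l$-admissible if $B^j$ is.
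\end{proof}

\section{Generalities on Ulrich conormal bundles}

We recall the standard facts that we need, checking that smoothness plays no role in them.

\begin{lemma}
\label{ulr}
Let $\E$ be an Ulrich bundle on an lci variety $X \subset \P^r$ of dimension $n$. Then:
\begin{itemize}
\item[(i)] $\E$ is globally generated, $H^0(\E(l))=0$ for $l<0$, and $H^i(\E(l))=0$ for $0<i<n$ and all $l$.
\item[(ii)] $\E^*(K_X+(n+1)H)$ is Ulrich.
\item[(iii)] If $n \ge 2$, the restriction of $\E$ to a general hyperplane section is Ulrich.
\item[(iv)] If $X$ is smooth, $\E$ is slope semistable.
\end{itemize}
\end{lemma}

\begin{proof}
The direct image of $\E$ under a finite linear projection to $\P^n$ is trivial \cite[Prop.~2.1]{es}, which gives (i). Part (ii) is Serre duality, and (iii) follows from the restriction sequence. By (iii) it suffices to check (iv) on a curve, where $\chi(\E(-1))=0$ and every subsheaf of $\E(-1)$ has $\chi \le 0$.
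\end{proof}

For an lci curve $C \subset \P^{c+1}$ we have $\deg N_C=(c+2)d+2g-2$, hence
\begin{equation}
\label{chi}
\chi(N_C^*(k-1))=\delta d-(c+2)(g-1).
\end{equation}
For smooth $X$, the following statements and their proofs are in \cite[\S 5]{aclr}.

\begin{lemma}
\label{basic}
Let $X \subset \P^r$ be a nondegenerate lci variety with $N_X^*(k)$ Ulrich. Then:
\begin{itemize}
\item[(i)] $N_C^*(k)$ and, if $n \ge 2$, $N_S^*(k)$ are Ulrich.
\item[(ii)] $k \ge 2$ and $g-1=(cu-1)d$.
\item[(iii)] $H^1(\O_C(m))=0$ and, if $n \ge 2$, $H^2(\O_S(m-1))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The conormal bundles of $C$ and $S$ are restrictions of $N_X^*$, so (i) holds. The map $N_X^* \to {\Omega_{\P^r}}_{|X}$ is generically injective, hence injective. By \eqref{eul} and nondegeneracy, $H^0(N_X^*(l))=0$ for $l \le 1$, so $k \ge 2$. The rest of (ii) follows from \eqref{chi}.

Let $Z$ be $C$ or $S$ and let $j=\dim Z$. The map $\O_Z^{\oplus(c+j+1)} \to N_Z(-1)$ is generically surjective, so $N_Z(-1)$ has a nonzero section. Hence $H^0(\omega_Z(j-m))$ embeds in $H^0(N_Z \otimes \omega_Z(j-k))=H^j(N_Z^*(k-j))^*=0$. Thus $H^j(\O_Z(l))=0$ for $l \ge m-j$, which gives (iii).
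\end{proof}

\section{Invariants of the surface section}

All the cases of Theorem \ref{non} rest on the following two inequalities.

\begin{lemma}
\label{sur}
Let $X \subset \P^r$ be a nondegenerate lci variety of dimension $n \ge 2$, normal if $p>0$, with $N_X^*(k)$ Ulrich. On $S$ consider the $\mathbb Q$-divisor class $D=K_S+(3-2cu)H$. Then $DH=0$ and
$$D^2 \le -2cu(u+1)d<0, \qquad \Delta(N_S) \le (c+1)D^2.$$
\end{lemma}

\begin{proof}
Adjunction and Lemma \ref{basic}(ii) give $DH=0$ and $u>0$. Write $\kappa=2cu-3$ and $D^2=-\varepsilon d$, so that $K_S=D+\kappa H$. Define $z$ by $\chi(\O_S)=(\frac{\kappa^2-1}{8}+z)d$.

On the lci surface $S$, the Riemann--Roch theorem holds with the virtual tangent bundle $T={T_{\P^{c+2}}}_{|S}-N_S$ in place of the tangent bundle \cite[Cor.~18.3.1]{f}. Thus $\ch_2(T)=\frac32K_S^2-12\chi(\O_S)$, and a bundle $\G$ of rank $t$ has $\chi(\G)=t\chi(\O_S)-\frac12c_1(\G)K_S+\ch_2(\G)$. Since $m-1-\frac{\kappa}{2}=2u+\frac12$, we find
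\begin{equation}
\label{hilb}
\chi(\O_S(m-1))=[u(2u+1)+z]d, \qquad \chi(\O_C(m))=(2u+1)d.
\end{equation}

By Lemma \ref{ulr}(i), $H^0(N_S^*(l))=H^1(N_S^*(l))=0$ for $l \le m$. In view of \eqref{double}, Lemma \ref{growth} applies to $S \subset \P^{c+2}$. Together with Lemma \ref{basic}(iii) it gives
$$\chi(\O_S(m-1)) \le h^0(\O_S(m-1)) \le u\,[h^0(\O_S(m))-h^0(\O_S(m-1))] \le u\,\chi(\O_C(m)).$$
Comparing with \eqref{hilb}, we get $z \le 0$.

Now let $\G=N_S^*(1)$. Its class in the Grothendieck group is $(c+3)\O_S-\O_S(1)-T^*(1)$. Hence $c_1(\G)=-D-2cuH$ and
$$\ch_2(\G)=12\chi(\O_S)-\tfrac32K_S^2-K_SH-\tfrac32d=(12z+\tfrac32\varepsilon-2cu)d.$$
As $\G(m-1)=N_S^*(k-1)$ has no cohomology,
\begin{align*}
0&=c\,\chi(\O_S(m-1))+c_1(\G)\big((m-1)H-\tfrac12K_S\big)+\ch_2(\G)\\
&=\big[cu(2u+1)+cz-2cu(2u+\tfrac12)-\tfrac12\varepsilon+12z+\tfrac32\varepsilon-2cu\big]d,
\end{align*}
that is,
$$\varepsilon=2cu(u+1)-(c+12)z.$$
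Using this relation we also obtain
$$\Delta(N_S)=\Delta(\G)=\big[4c^2u(u+1)-(3c+1)\varepsilon-24cz\big]d=\big[2c^2z-(c+1)\varepsilon\big]d.$$
Both inequalities now follow from $z \le 0$.
\end{proof}

\section{Proof of the nonexistence theorem}

Throughout this section $X$ is as in Theorem \ref{non} and we assume, for a contradiction, that $n \ge 2$. In all three cases Lemma \ref{sur} applies.

\begin{proof}[Proof of Theorem \ref{non}(i)]
Let $\rho:\widetilde S \to S$ be a resolution of singularities.

Suppose first that $n \ge 3$, so that $H^2(N_X^*(l))=0$ for every $l$. By \eqref{double}, the map $H^1(\O_{2X}(l)) \to H^1(\O_X(l))$ is surjective. By \eqref{euler}, $l$ times this map factors through $H^1(\O_X(l-1))^{\oplus(r+1)}$. As $X$ is Cohen--Macaulay, $H^1(\O_X(l))=0$ for $l \ll 0$, and ascending induction gives $H^1(\O_X(-1))=0$. Then \eqref{eul} shows that $H^1({\Omega_{\P^r}}_{|X})$ is spanned by the hyperplane class.

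Since $H^2(N_X^*)=0$, the sequence $0 \to N_X^* \to \O_{2X}^\times \to \O_X^\times \to 1$ shows that $\omega_X$ extends to a line bundle on $2X$. Apply $d\log:\O_{2X}^\times \to {\Omega_{\P^r}}_{|X}$ to its class and pull back to $\widetilde S$. We find that $c_1(\rho^*{\omega_X}_{|S})$ is a multiple of $c_1(\rho^*H)$ in $H^1(\Omega_{\widetilde S})$. By adjunction the same holds for $c_1(\rho^*D)$. In characteristic zero, cup product in Hodge cohomology computes intersection numbers, so $DH=0$ implies $D^2=0$. This contradicts Lemma \ref{sur}.

Suppose now that $X=S$ is a normal surface. By Lemma \ref{sur} we have $\Delta(\rho^*N_S^*)<0$. Bogomolov's instability theorem \cite[Thm.~7.3.3]{hl} gives a saturated subsheaf $\W \subset \rho^*N_S^*$ such that $c_1(\W)/\operatorname{rk}\W-c_1(\rho^*N_S^*)/c$ lies in the positive cone of $\widetilde S$. This class has positive intersection with $\rho^*H$. The general curve section $C$ is smooth and avoids the singular points of $S$, so $\W_{|C}$ destabilizes $N_C^*$. This contradicts Lemma \ref{ulr}(iv).
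\end{proof}

For (ii), let $\Phi$ be the absolute Frobenius morphism of the smooth surface $S$. A sheaf is strongly semistable if all its pull-backs by powers of $\Phi$ are slope semistable. We need two theorems of Langer \cite[Thms.~2.7 and 3.2]{la} about a torsion-free sheaf $\G$ on $S$:
\begin{itemize}
\item for some $a \ge 0$, the Harder--Narasimhan factors of $\Phi^{a*}\G$ are strongly semistable;
\item if $\G$ is strongly semistable, then $\Delta(\G) \ge 0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{non}(ii)]
The bundle $\G=N_S(-1)$ is semistable and globally generated. Its first Chern class is $R=K_S+3H$, and $RH=2cud$. Choose $a$ as above. Let $\G_1,\ldots,\G_s$ be the Harder--Narasimhan factors of $\Phi^{a*}\G$, of ranks $r_1,\ldots,r_s$, and set
$$\xi_i=\frac{c_1(\G_i)}{p^ar_i}, \qquad \mu_i=\frac{\xi_iH}{d}, \qquad \sigma=\sum_{i=1}^s r_i(\mu_i-2u)^2.$$
Then $\sum r_i\mu_i=2cu$ and $\mu_1>\cdots>\mu_s \ge 0$, the last inequality by global generation. Additivity of the Chern character and the Hodge index theorem give
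$$\frac{\Delta(\G)}{c}=\sum_i\frac{\Delta(\G_i)}{p^{2a}r_i}-\sum_i r_i\Big(\xi_i-\frac Rc\Big)^2 \ge -\sigma d.$$
Hence Lemma \ref{sur} yields
\begin{equation}
\label{var}
\sigma \ge 2(c+1)u(u+1).
\end{equation}

Next we bound the gaps between the slopes, by the usual argument with the canonical connection (compare \cite[\S 2]{la}). We claim that
\begin{equation}
\label{gap}
\mu_i-\mu_{i+1} \le \gamma:=\frac{2cu}{p} \qquad \text{for } 1 \le i<s.
\end{equation}
Let $\W \subset \Phi^{a*}\G$ be the $i$-th step of the filtration. Take the least $j \ge 0$ such that $\W$ is the pull-back of a subsheaf $\W' \subset \Phi^{j*}\G$. As $\G$ is semistable, $j \ge 1$. By Cartier descent, $\W'$ is not preserved by the canonical connection of $\Phi^{j*}\G$, so there is a nonzero $\O_S$-linear map $\W' \to (\Phi^{j*}\G/\W') \otimes \Omega_S$. Since $T_S(R) \cong \Omega_S(3)$ is globally generated, $\Omega_S$ is a subbundle of a sum of copies of $\O_S(R)$. We get a nonzero map $\W' \to (\Phi^{j*}\G/\W')(R)$, and by faithful flatness of $\Phi$ a nonzero map
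$$\W \to (\Phi^{a*}\G/\W)(p^{a-j}R).$$
Comparing the minimal slope of the source with the maximal slope of the target gives $\mu_i \le \mu_{i+1}+2cu/p^j$. This proves \eqref{gap}.

List the $\mu_i$, each repeated $r_i$ times, as $t_1 \ge \cdots \ge t_c \ge 0$. Their mean is $2u$. By \eqref{var} and \eqref{gap},
$$2(c+1)u^2<\sigma=\frac1c\sum_{i<j}(t_i-t_j)^2 \le \frac{\gamma^2c(c^2-1)}{12}=\frac{c^3(c^2-1)u^2}{3p^2}.$$
Thus $6p^2<c^3(c-1)$, and $p<c^2/\sqrt6$.

Now put $\theta=t_1-2u$. We have $\sigma=\sum t_i(t_i-2u) \le 2cu\theta$, so $\theta>1$ by \eqref{var}. Also $t_{i+1}-2u \ge \theta-i\gamma$, and in particular $\theta \le (c-1)\gamma$. Therefore
$$2cu=\sum_{i=1}^c t_i \ge \sum_{i \ge 0}\max\{\theta-i\gamma,0\} \ge \frac{\theta^2}{2\gamma}>\frac{p}{4cu}.$$
Hence $p<8(cu)^2<8(k-1)^2$. The two bounds on $p$ contradict the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}(iii)]
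If $K_X$ is numerically proportional to $H$, then $D^2=0$, against Lemma \ref{sur}.

For the other case, the bundle $\E=N_S(K_S+(3-k)H)$ is Ulrich by Lemma \ref{ulr}(ii). So it is globally generated and $c_2(\E) \ge 0$. Since $c_1(\E)=(c+1)D+c^2uH$, Lemma \ref{sur} gives
\begin{align*}
0 \le 2c\,c_2(\E)=\Delta(N_S)+(c-1)c_1(\E)^2 &\le c^2(c+1)D^2+(c-1)c^4u^2d\\
&\le c^3ud\,[(c^2-3c-2)u-2(c+1)].
\end{align*}
Hence $(c^2-3c-2)(k-1) \ge 2(c+1)(c+2)$. As $k \ge 2$, this forces $c \ge 4$ and $k \ge 4$.
\end{proof}

\section{Curves}
\label{sec:curves}

We begin with the local description of the conormal bundle at a node (compare \cite[\S 3]{hh}).

\begin{lemma}
\label{node}
Let $y_1,\ldots,y_r$ be local coordinates centered at a rational point of a smooth variety $Y$ over a field. Let $Z \subset Y$ be given by $y_1y_2=y_3=\cdots=y_r=0$. Two forms
$$\sum_{a \ne 1}f_a\,dy_a \ \text{ along the $y_1$-axis}, \qquad \sum_{a \ne 2}g_a\,dy_a \ \text{ along the $y_2$-axis}$$
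come from a local section of $N_{Z/Y}^*$, necessarily unique, if and only if
\begin{equation}
\label{glue}
f_2(0)=g_1(0)=0, \qquad \frac{df_2}{dy_1}(0)=\frac{dg_1}{dy_2}(0), \qquad f_a(0)=g_a(0) \ \text{ for } a \ge 3.
\end{equation}
\end{lemma}

\begin{proof}
The subsheaf $N_{Z/Y}^* \subset {\Omega_Y}_{|Z}$ has basis $y_1dy_2+y_2dy_1,\ dy_3,\ldots,dy_r$, and a function on $Z$ is a pair of functions on the branches with the same value at the origin.
\end{proof}

The case $(c,k)=(2,3)$, where $\delta=0$, has to be treated separately. It is known: see \cite{eh}, \cite[Example 8.1]{aclr} and, for positive characteristic, \cite{lar}. We include a short argument that works for all $p$.

\begin{example}
\label{poly}
For every even $d \ge 6$ there is an elliptic curve of degree $d$ in $\P^3$ with $N^*(3)$ Ulrich.

Take general vectors $v_i \in F^4$, $i \in \Z/d\Z$, and let $Z \subset \P^3$ be the polygon with sides $\ell_i=\{sv_i+tv_{i+1}\}$. Put $\phi_i=\det(v_{i-1},v_i,v_{i+1},\,\cdot\,)$ and $\Delta_i=\phi_i(v_{i+2})$. By the first and last conditions in \eqref{glue}, a section of $N_Z^*(2)$ restricts on $\ell_i$ to $a_is\,d\phi_i+a_{i+1}t\,d\phi_{i+1}$ for some $a_i \in F$. The middle condition at $v_i$ is $a_{i+1}\phi_{i+1}(v_{i-1})=a_{i-1}\phi_{i-1}(v_{i+1})$, that is $a_{i+1}\Delta_i=-a_{i-1}\Delta_{i-1}$. A nonzero solution would give
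$$\prod_{i \text{ even}}\Delta_i=\pm\prod_{i \text{ odd}}\Delta_i.$$
This fails for general $v_i$, because the $\Delta_i$ are pairwise nonproportional irreducible polynomials in their coordinates. So $H^0(N_Z^*(2))=0$. Since $Z$ is nodal and $H^1(\O_Z(1))=0$, it is smoothable in $\P^3$ \cite[\S 1]{hh}. We conclude by semicontinuity and \eqref{chi}.
\end{example}

From now on $c \ge 2$, $k \ge 3$ and $(c,k) \ne (2,3)$, so that $\delta \ge 1$. We fix $e \ge 3$ and set
$$r=c+1, \qquad \lambda=\delta e.$$

\begin{lemma}
\label{axes}
For $1 \le i \le r$ there are a smooth elliptic curve $Y_i \subset \P^r$ of degree $cei$ and a point $o_i \in Y_i$ such that $H^0(N_{Y_i}^*(m)(-i\lambda o_i))=0$.
\end{lemma}

\begin{proof}
Let $Y_i$ be a general elliptic curve of degree $cei \ge r+1$ in $\P^r$. By \cite[Thm.~1.4]{lv}, which has no exceptions in genus one in any characteristic, $N_{Y_i}$ satisfies interpolation. In particular, for every $b>0$ there is a divisor $\mathfrak d$ of degree $b$ such that $H^0(N_{Y_i}(-\mathfrak d))$ or $H^1(N_{Y_i}(-\mathfrak d))$ vanishes. For $b=(c+2)ei$ the Euler characteristic is zero, so both vanish, and $H^0(N_{Y_i}^*(\mathfrak d))=0$ by duality. The line bundle $\O_{Y_i}(m)(-\mathfrak d)$ has degree $(mc-c-2)ei=i\lambda>0$. Hence it is isomorphic to $\O_{Y_i}(i\lambda o_i)$ for some point $o_i$.
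\end{proof}

Moving each $Y_i$ by a projective transformation, we may assume that $o_i$ is the origin of the chart $\mathbb A^r=\{x_0 \ne 0\}$ and that $Y_i$ is tangent there to the $i$-th coordinate line. Then $y_i=(x_i/x_0)_{|Y_i}$ is a local coordinate at $o_i$. Set
$$Y=Y_1 \times \cdots \times Y_r, \qquad \O_Y(1)=\O_{Y_1}(1) \boxtimes \cdots \boxtimes \O_{Y_r}(1), \qquad o=(o_1,\ldots,o_r).$$
Let $x_{a,i}$ be the restriction of $x_a$ to $Y_i$. The sections
$$\prod_{i=1}^r x_{0,i}, \qquad \sum_{i=1}^r x_{a,i}\prod_{j \ne i}x_{0,j} \quad (1 \le a \le r)$$
of $\O_Y(1)$ define a rational map $\pi_0:Y \dashrightarrow \P^r$, which is just addition in $\mathbb A^r$. They have no common zero on the {\it $i$-th axis} $\{o_1\} \times \cdots \times Y_i \times \cdots \times \{o_r\}$, where $\pi_0$ restricts to the inclusion of $Y_i$. Moreover $\pi_0$ is \'etale at $o$.

\begin{defi}
Let $Z \subset Y$ be a one-dimensional intersection of $c$ effective divisors, and let $\pi$ be the map given by $r+1$ sections of $\O_Y(1)$ with no common zero on $Z$. We say that $(Z,\pi)$ is {\it good} if $H^0(\N(m))=0$, where
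$$\N=\Ker\{\pi^*{\Omega_{\P^r}}_{|Z} \oplus N_{Z/Y}^* \to {\Omega_Y}_{|Z}\}.$$
\end{defi}

Goodness is an open condition in flat families, by semicontinuity for the hypercohomology of a two-term complex of vector bundles. If $Z$ is reduced, $\N$ is the sheaf of those sections of $\pi^*{\Omega_{\P^r}}_{|Z}$ whose image in ${\Omega_Y}_{|Z}$ lies in $N_{Z/Y}^*$. In particular, if $Z$ is smooth and $\pi$ embeds it, then $\N=N_{Z/\P^r}^*$.

\begin{defi}
For each $i \in \{1,\ldots,r\}$ choose disjoint subsets $\Lambda_{1i},\ldots,\Lambda_{ci}$ of $Y_i$, each with $\lambda$ points. The associated {\it grid curve} is
$$Z=D_1 \cap \cdots \cap D_c, \qquad \text{where } D_j=\sum_{i=1}^r\mathrm{pr}_i^{-1}(\Lambda_{ji}).$$
Grid curves in $(\P^1)^r$ are defined in the same way.
\end{defi}

At a point $q \in Z$, the $c$ sets $\{i : q_i \in \Lambda_{ji}\}$ are nonempty disjoint subsets of $\{1,\ldots,c+1\}$. So they are all singletons, except possibly for one with two elements. Thus $Z$ is a reduced curve whose singularities are nodes as in Lemma \ref{node}. A component {\it of direction $i$} is a copy of $Y_i$. It is obtained by choosing a bijection $\tau:\{1,\ldots,r\} \setminus \{i\} \to \{1,\ldots,c\}$ and fixing, for each $a \ne i$, the $a$-th coordinate at a point of $\Lambda_{\tau(a)a}$.

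\begin{lemma}
\label{koszul}
A grid curve $\overline Z \subset (\P^1)^r$ satisfies
$$H^0\big(N_{\overline Z/(\P^1)^r}^* \otimes \O(\lambda-1,2\lambda-1,\ldots,r\lambda-1)\big)=0.$$
\end{lemma}

\begin{proof}
For $1 \le j \le r$ let $\mathcal L_j$ be the line bundle on $(\P^1)^r$ with degree $(i-j)\lambda-1$ on the $i$-th factor. It has degree $-1$ on the $j$-th factor, hence no cohomology. Now $\overline Z$ is a complete intersection of $c$ divisors of type $(\lambda,\ldots,\lambda)$, so the bundle in the statement is a sum of copies of ${\mathcal L_1}_{|\overline Z}$. The Koszul complex resolves ${\mathcal L_1}_{|\overline Z}$ by sums of copies of $\mathcal L_1,\ldots,\mathcal L_{c+1}$, and $c+1=r$.
\end{proof}

The main step is to transfer this vanishing to $Y$.

\begin{lemma}
\label{limit}
There is a grid curve $Z \subset Y$ such that $(Z,\pi_0)$ is good.
\end{lemma}

\begin{proof}
Grid curves form a flat family over the $F$-variety that parametrizes the ordered points of the sets $\Lambda_{ji}$. The locus where $(Z,\pi_0)$ is defined and good is open, so it is enough to find a point of it over the field $F((t))$.

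Fix disjoint subsets $\Lambda_1,\ldots,\Lambda_c \subset F$ with $\lambda$ elements each. Let $\Lambda_{ji}$ consist of the $F[[t]]$-points of $Y_i$ that specialize to $o_i$ and have $y_i=t\alpha$ with $\alpha \in \Lambda_j$. Let $Z$ be the resulting grid curve over $F((t))$. Let $\overline Z \subset (\P^1)^r$ be the grid curve over $F$ defined, in affine coordinates $w_1,\ldots,w_r$, by the sets $\Lambda_j$ in every factor. The substitution $y_i=tw_i$ matches the components and nodes of $Z$ with those of $\overline Z$.

A component $\ell$ of $Z$ of direction $i$ is the generic fiber of a copy $\widetilde\ell$ of $Y_i \times \Spec F[[t]]$, whose special fiber is the $i$-th axis. By properness, $\pi_0$ is defined along $\widetilde\ell$ and is unramified on its fibers. Hence
$$\N_\ell=\Ker\{\pi_0^*{\Omega_{\P^r}}_{|\widetilde\ell} \to \Omega_{\widetilde\ell/F[[t]]}\}$$
is a vector bundle on $\widetilde\ell$ with special fiber $N_{Y_i}^*$. Near $o$ we trivialize $\O_Y(1)$ by $\prod_i x_{0,i}$ and identify $\pi_0^*\Omega_{\P^r}$ with $\Omega_Y$. Then, near the point $o_i$ of the special fiber, $\N_\ell(m)$ has basis $dy_a$, $a \ne i$.

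Suppose that $\omega \in H^0(Z,\N(m))$ is nonzero. Its restriction $\omega_\ell$ to $\ell$ is a section of $\N_\ell(m)$ on the generic fiber, with Taylor expansion
$$\omega_\ell=\sum_{\nu \ge 0}\sum_{a \ne i}v_{\ell,\nu,a}\,y_i^\nu\,dy_a, \qquad v_{\ell,\nu,a} \in F((t)).$$
If $\omega_\ell \ne 0$, then
\begin{equation}
\label{val}
\text{the $t$-adic valuations of the $v_{\ell,\nu,a}$ have a minimum, attained for some $\nu<i\lambda$.}
\end{equation}
Indeed, after multiplication by a power of $t$, the section $\omega_\ell$ extends to $\widetilde\ell$ and is nonzero on the special fiber. All its coefficients then lie in $F[[t]]$, and by Lemma \ref{axes} its restriction to the special fiber vanishes at $o_i$ to order less than $i\lambda$.

Substituting $y_a=tw_a$ for all $a$ and dividing by $t$, we get the series
$$\omega'_\ell=\sum_{\nu \ge 0}\sum_{a \ne i}t^\nu v_{\ell,\nu,a}\,w_i^\nu\,dw_a,$$
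whose coefficients tend to zero $t$-adically. Multiply $\omega$ by a power of $t$ so that the least valuation of these coefficients, over all $\ell$, $\nu$ and $a$, is zero. By \eqref{val}, each coefficient of $\omega'_\ell \ne 0$ with $\nu \ge i\lambda$ has valuation strictly larger than that of some coefficient with $\nu<i\lambda$, so it is divisible by $t$. Thus the reductions $\overline\omega_\ell$ of the $\omega'_\ell$ modulo $t$ are not all zero, and $\overline\omega_\ell$ is a polynomial in $w_i$ of degree at most $i\lambda-1$.

The $\omega_\ell$ satisfy \eqref{glue} at the nodes of $Z$. The values and first derivatives involved are obtained by evaluating the Taylor series at the points $y_i=t\alpha$. The substitution multiplies both derivatives in \eqref{glue} by the same factor $t$, so the $\omega'_\ell$ satisfy the same conditions at the points $w_i=\alpha$. Reducing modulo $t$, the $\overline\omega_\ell$ satisfy \eqref{glue} at the nodes of $\overline Z$. By Lemma \ref{node} they define a nonzero section of $N_{\overline Z/(\P^1)^r}^*$ over $\overline Z \cap \mathbb A^r$.

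A component of $\overline Z$ of direction $i$ has a single point outside $\mathbb A^r$, namely $w_i=\infty$. This is a smooth point of $\overline Z$, the conormal bundle has basis $dw_a$, $a \ne i$, there, and our section has a pole of order at most $i\lambda-1$. This contradicts Lemma \ref{koszul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
A curve contained in a hyperplane has $\O_C(-1) \subset N_C^*$, so $H^0(N_C^*(m)) \ne 0$. Hence nondegeneracy is automatic, and Example \ref{poly} settles the case $(c,k)=(2,3)$.

In the other cases, let $Z=D_1 \cap \cdots \cap D_c$ be as in Lemma \ref{limit}. The line bundles $\O_Y(D_j)$ and $\O_Y(1)$ are very ample, being exterior products of line bundles of degree at least $3$. Take general divisors $D_j' \in |D_j|$ and $r+1$ general sections of $\O_Y(1)$, defining a map $\pi$. By Bertini's theorem, $C=D_1' \cap \cdots \cap D_c'$ is a smooth irreducible curve. Since $r \ge 3$, the general projection $\pi$ embeds $C$ in $\P^r$. By openness $(C,\pi)$ is good, that is $H^0(N_C^*(k-1))=0$.

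Each $D_j$ has degree $\lambda$ on every factor and $K_Y=0$. Therefore
$$d=c!\,\lambda^c\sum_{i=1}^{c+1}cei=\frac c2\,(c+2)!\,\lambda^ce, \qquad 2g-2=c\,(c+1)!\,\lambda^{c+1}.$$
As $\lambda=\delta e$, the degree is the one in the statement and $\delta d=(c+2)(g-1)$. By \eqref{chi} we also have $H^1(N_C^*(k-1))=0$, so $N_C^*(k)$ is Ulrich.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
If $X$ exists, then $n=1$ by Theorem \ref{non}. The bounds on $c$ and $k$ follow as in \cite[Lemma 5.4]{aclr}. We have $k \ge 2$ by Lemma \ref{basic}(ii). If $k=2$, then \eqref{chi} gives $g=0$ and $d=\frac{c+2}{2}<c+1$, which is impossible for a nondegenerate curve. If $c=1$, then $N_X^*(k)=\O_X(k-d)$, so $k=d$ by Lemma \ref{ulr}(i). But then $0=\chi(\O_X(-1))=1-g-d$ forces $d=1$, again impossible. The converse is Theorem \ref{curves}.
\end{proof}

\begin{thebibliography}{BMPT}

\bibitem[ACLR]{aclr} V.~Antonelli, G.~Casnati, A.~F.~Lopez, D.~Raychaudhury. {\it On varieties with Ulrich twisted conormal bundles}. Proc. Amer. Math. Soc. {\bf 152} (2024); arXiv:2306.00113.

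\bibitem[B]{b} A.~Beauville. {\it An introduction to Ulrich bundles}. Eur. J. Math. {\bf 4} (2018), 26--36.

\bibitem[BMPT]{bmpt} V.~Benedetti, P.~Montero, Y.~Prieto-Monta\~nez, S.~Troncoso. {\it Projective manifolds whose tangent bundle is Ulrich}. J. Algebra {\bf 630} (2023), 248--273.

\bibitem[EH]{eh} G.~Ellingsrud, A.~Hirschowitz. {\it Sur le fibr\'e normal des courbes gauches}. C. R. Acad. Sci. Paris S\'er. I Math. {\bf 299} (1984), 245--248.

\bibitem[ES1]{es} D.~Eisenbud, F.-O.~Schreyer. {\it Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman. J. Amer. Math. Soc. {\bf 16} (2003), 537--579.

\bibitem[ES2]{es2} D.~Eisenbud, F.-O.~Schreyer. {\it Betti numbers of graded modules and cohomology of vector bundles}. J. Amer. Math. Soc. {\bf 22} (2009), 859--888.

\bibitem[F]{f} W.~Fulton. {\it Intersection theory}. Second edition, Springer, 1998.

\bibitem[HH]{hh} R.~Hartshorne, A.~Hirschowitz. {\it Smoothing algebraic space curves}. In: Algebraic geometry, Sitges 1983, Lecture Notes in Math. {\bf 1124}, Springer, 1985, 98--131.

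\bibitem[HL]{hl} D.~Huybrechts, M.~Lehn. {\it The geometry of moduli spaces of sheaves}. Second edition, Cambridge University Press, 2010.

\bibitem[Lan]{la} A.~Langer. {\it Semistable sheaves in positive characteristic}. Ann. of Math. {\bf 159} (2004), 251--276.

\bibitem[Lar]{lar} E.~Larson. {\it On the cohomology of $N_C(-2)$ in positive characteristic}. arXiv:2308.13756.

\bibitem[LV]{lv} E.~Larson, I.~Vogt. {\it Interpolation for Brill--Noether curves}. Forum Math. Pi {\bf 11} (2023), e25.

\bibitem[Lo]{l} A.~F.~Lopez. {\it On varieties with Ulrich twisted normal bundles}. arXiv:2205.06602.

\bibitem[LR]{lr} A.~F.~Lopez, D.~Raychaudhury. {\it On varieties with Ulrich twisted tangent bundles}. arXiv:2301.03104.

\bibitem[TW]{tw} Y.~Takahashi, K.~Watanabe. {\it Varieties with Ulrich exterior powers of the tangent bundle}. arXiv:2606.27851.

\bibitem[TZ]{tz} H.~Torres L\'opez, A.~G.~Zamora. {\it On the Ulrichness of twisted syzygies and dual syzygies bundles}. arXiv:2601.03406.

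\end{thebibliography}

\end{document}
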